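\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{step*}{Step}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vh}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

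\title[The mixed Borel and Whitney problems]
{The mixed Borel and Whitney problems\\ for arbitrary weight matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The jet map on a compact set $E\subseteq\R^n$ generalizes the Borel map, which is the case of a point.
We determine when all Whitney jets of one ultradifferentiable class on $E$ extend to functions of another class,
for arbitrary weight matrices and for both Beurling and Roumieu type.
The answer is the same for every nonempty $E$. It is given by either of the two conditions that Nenning, Rainer, and Schindl
found for the Borel map under additional hypotheses, and we show that these conditions always coincide.
Neither moderate growth, nor derivation closedness, nor an ordering of the quotient sequences is needed.
For Braun--Meise--Taylor classes of Beurling type, this answers a question of Rainer.
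\end{abstract}

\maketitle

\section{Introduction}

For a compact set $E\subseteq \R^n$, the jet map $j^\infty_E$ sends $f\in C^\infty(\R^n)$ to the family $(\p^\al f|_E)_{\al\in\N^n}$.
If $E=\{0\}\subseteq\R$, this is the Borel map.
We consider $j^\infty_E$ on the classes defined by weight matrices $\fM=(M^{(x)})_{x>0}$ and $\fN=(N^{(y)})_{y>0}$,
a framework which contains the Denjoy--Carleman and the Braun--Meise--Taylor classes.
The class of Beurling type is
\[
\cE^{(\fN)}(\R^n):=\Big\{f\in C^\infty(\R^n):\ \forall R,\rho,y>0:\
\sup_{|\xi|\le R}\,\sup_{\al\in\N^n}\frac{|\p^\al f(\xi)|}{\rho^{|\al|}N^{(y)}_{|\al|}}<\infty\Big\}.
\]
Its image under $j^\infty_E$ lies in the space $\cE^{(\fN)}(E)$ of Whitney jets obeying the corresponding bounds,
but in general does not fill it. The mixed extension problem asks for which pairs $\fM$, $\fN$ we have
\begin{equation}\label{eq:problem}
\cE^{(\fM)}(E)\subseteq j^\infty_E\cE^{(\fN)}(\R^n).
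\end{equation}

For the Borel map, Nenning, Rainer, and Schindl \cite{NRS} gave two answers.
If the quotient sequences of both matrices increase with the parameter, then \eqref{eq:problem} is equivalent to
\begin{equation}\label{eq:SVmatrix}\tag{SV}
\forall y>0\ \exists x>0:\quad M^{(x)}\prec_{SV}N^{(y)},
\end{equation}
by \cite[Theorem 3.1]{NRS}. If $\fN$ is derivation closed, then it is equivalent to
\begin{equation}\label{eq:Lmatrix}\tag{L}
\forall y>0\ \exists x>0:\quad M^{(x)}\prec_{L}N^{(y)},
\end{equation}
by \cite[Theorem 5.1]{NRS}. The relations $\prec_{SV}$ and $\prec_L$, recalled in Section \ref{sec:conditions}, are due to
Schmets and Valdivia \cite{SV} and to Langenbruch \cite{Langenbruch}. The Roumieu version of the first result is in \cite{NRSRoumieu}.

Less is known for other sets; see the survey \cite{Survey}. Convex sets were treated in \cite{Langenbruch}.
For arbitrary compact sets, the first theorems without loss of regularity are those of Bruna \cite{Bruna} and of
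Bonet, Braun, Meise, and Taylor \cite{BBMT}. Chaumat and Chollet \cite{CC} solved the mixed problem for Denjoy--Carleman classes
under assumptions of moderate growth and strong log-convexity. In the Roumieu case, Rainer and Schindl treated weight matrices
satisfying weakened forms of moderate growth \cite{RS17}, and concave weight functions \cite{RS19,RS20}.
For Braun--Meise--Taylor classes of Beurling type, Rainer \cite{Rainer} obtained \eqref{eq:problem} under a condition strictly stronger
than the one for the Borel map, and asked whether the latter suffices.

Our main result, Theorem \ref{thm:main}, states that
\[
\eqref{eq:problem}\quad\Longleftrightarrow\quad\eqref{eq:SVmatrix}\quad\Longleftrightarrow\quad\eqref{eq:Lmatrix}
\]
\emph{for all weight matrices $\fM,\fN$, all $n\ge1$, and each nonempty compact set $E\subseteq\R^n$.}
The same holds in the Roumieu case with the quantifiers $\forall x\,\exists y$.
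So the additional hypotheses in both theorems of \cite{NRS} can be dropped, and the point can be replaced by any compact set.
The proof has four parts.
\begin{enumerate}
\item To a non-quasianalytic weight sequence $N$ we attach a weight sequence $K(N)$, a variant of one used in \cite{NRSRoumieu}.
By explicit inequalities, $M\prec_{SV}N$ and $M\prec_LN$ both mean $M\preccurlyeq K(N)$ (Theorem \ref{thm:conditions}).
\item Jets of class $K(N)$ on any closed set extend linearly to functions of class $N$, with constants depending only on the dimension
(Theorem \ref{thm:extension}). As in \cite{Bruna,Dynkin,CC,RS17}, we glue Taylor polynomials whose degree grows towards $E$,
and as in \cite{Petzsche,SV}, the cutoff functions come from sequences whose first quotients are replaced by a constant.
The new point is a matching of degrees and cutoff functions (Lemma \ref{lem:key}) for which the cost of all cutoff functions together is
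paid only once, and no index is shifted. This is what removes moderate growth and derivation closedness.
\item The Beurling case is reduced to a single sequence, a strategy also followed in \cite{CC,SV,Rainer,NRS}.
We work with the associated functions instead of the quotients (Lemma \ref{lem:reduction}), so the quotients need not be ordered.
\item Necessity, for each fixed $E$, is obtained by extending the jets of exponential functions and taking Laplace transforms
(Lemma \ref{lem:laplace}). For a single weight function, the fact that one compact set decides the matter is due to Abanin \cite{Abanin}.
\end{enumerate}

Section \ref{sec:classes} contains the definitions. Part (1) is carried out in Section \ref{sec:equivalence},
part (2) in Section \ref{sec:extension}, and parts (3) and (4) in Section \ref{sec:main}.
In Section \ref{sec:comparison} we draw the consequences for the classical settings.
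They include Whitney's theorem for Denjoy--Carleman classes without moderate growth (Theorem \ref{thm:DC})
and the affirmative answer to Rainer's question (Theorem \ref{thm:BMT}).

\section{Weights, functions, and jets}\label{sec:classes}

Our weights are those of \cite{NRS}. Functions are complex valued, $0\in\N$, and $0^0=1$.
On $\R^n$ we use the norm $|\xi|:=|\xi_1|+\dots+|\xi_n|$, for which
\begin{equation}\label{eq:multinomial}
\sum_{|\be|=k}\frac{|\xi^\be|}{\be!}=\frac{|\xi|^k}{k!}.
\end{equation}

\subsection{Weight sequences}\label{sec:sequences}

A \emph{weight sequence} $M$ is given by $M_0=1$ and $M_k=\mu_1\cdots\mu_k$, where $0<\mu_1\le\mu_2\le\cdots$ and $\mu_k\to\infty$.
Equivalently, $M$ is positive and log-convex with $M_0=1$ and $M_k^{1/k}\to\infty$. In particular, $M_jM_k\le M_{j+k}$.
The quotients of $N$ are denoted by $\nu_k$. We write $M\preccurlyeq N$ if $M_k\le C^kN_k$ for some $C>0$ and all $k$.

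The \emph{associated function} of $M$ is
\begin{equation}\label{eq:omega}
\om_M(t):=\sup_{k\in\N}\log\frac{t^k}{M_k}=\sum_{k\ge1}\log^+\frac{t}{\mu_k},\qquad t\ge0,
\end{equation}
and we have (see \cite[Section 3]{Komatsu})
\begin{equation}\label{eq:recover}
M_k=\sup_{t>0}t^ke^{-\om_M(t)}.
\end{equation}
Consequently, for weight sequences $M$ and $N$,
\begin{equation}\label{eq:order}
M\preccurlyeq N\quad\Longleftrightarrow\quad \exists C\ge1\ \forall t>0:\ \om_N(t)\le\om_M(Ct)+C.
\end{equation}
We call $M$ \emph{non-quasianalytic} if $\sum_{k\ge1}1/\mu_k=\int_0^\infty\om_M(t)t^{-2}\,dt$ is finite.

\begin{remark}\label{rem:legendre}
Let $w:(0,\infty)\to[0,\infty)$ have infimum $0$, and suppose that $S_j:=\sup_{t>0}t^je^{-w(t)}$ is finite for all $j\in\N$.
Then $S$ is a weight sequence and $\om_S\le w$. Indeed, $S_0=1$, the sequence $\log S_j$ is a supremum of affine functions of $j$,
and $\liminf_j S_j^{1/j}\ge t$ for every $t>0$.
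\end{remark}

\subsection{Weight matrices}

A \emph{weight matrix} is a family $\fM=(M^{(x)})_{x>0}$ of weight sequences with $M^{(x)}\le M^{(y)}$ for $x\le y$ and
$(M^{(x)}_k/k!)^{1/k}\to\infty$ for each $x$. The last requirement implies
\begin{equation}\label{eq:small}
\om_{M^{(x)}}(t)=o(t)\quad\text{as }t\to\infty.
\end{equation}
For a smooth function $f$, a set $X$ in its domain, and $\rho>0$, put
\[
\|f\|^M_{X,\rho}:=\sup_{\xi\in X}\sup_{\al}\frac{|\p^\al f(\xi)|}{\rho^{|\al|}M_{|\al|}}.
\]
The Beurling class $\cE^{(\fM)}(\R^n)$ is the Fr\'echet space defined by the seminorms $\|\cdot\|^{M^{(x)}}_{X,\rho}$, where $X$ is compact and $x,\rho>0$.
The Roumieu class $\cE^{\{\fM\}}(\R^n)$ consists of those $f$ for which, given a compact $X$, one of these seminorms is finite.

\subsection{Whitney jets}

Let $E\subseteq\R^n$ be closed and nonempty. For a family $F=(F^\al)_{\al\in\N^n}$ of functions on $E$, $a\in E$, and $p\in\N$, let
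\[
T_{a,p}F(\xi):=\sum_{|\al|<p}F^\al(a)\frac{(\xi-a)^\al}{\al!}.
\]
Note that the degree is less than $p$ and that $T_{a,0}F=0$. Let $[F]_p\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:jet}
|F^\al(b)-\p^\al T_{a,p}F(b)|\le[F]_p\,\frac{|b-a|^{p-|\al|}}{(p-|\al|)!},\qquad a,b\in E,\ |\al|\le p.
\end{equation}
For $|\al|=p$ this reads $|F^\al(b)|\le[F]_p$. We denote by $\cE^M_\rho(E)$ the Banach space of all $F$ with
\[
|F|^M_{E,\rho}:=\sup_{p\in\N}\frac{[F]_p}{\rho^pM_p}<\infty.
\]
For compact $E$, we define
\[
\cE^{(\fM)}(E):=\bigcap_{x,\rho>0}\cE^{M^{(x)}}_\rho(E),\qquad
\cE^{\{\fM\}}(E):=\bigcup_{x,\rho>0}\cE^{M^{(x)}}_\rho(E).
\]
The first of these is a Fr\'echet space. They are the usual spaces of Whitney ultrajets, since another norm on $\R^n$
would only change $\rho$ by a constant factor. For $E=\{0\}\subseteq\R$ we have $[F]_p=|F^p(0)|$ and obtain the sequence spaces
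$\Lambda^{(\fM)}$ and $\Lambda^{\{\fM\}}$ of \cite{NRS}. By Taylor's formula,
\begin{equation}\label{eq:taylor}
|j^\infty_Ef|^M_{E,\rho}\le\|f\|^M_{X,\rho}\quad\text{if $X\supseteq E$ is convex.}
\end{equation}

\subsection{Three mixed conditions}\label{sec:conditions}

For a weight sequence $N$ and $t>0$, let
\[
P_N(it):=\frac t\pi\int_{-\infty}^\infty\frac{\om_N(|s|)}{s^2+t^2}\,ds,\qquad
\ka_N(t):=t\int_t^\infty\frac{\om_N(s)}{s^2}\,ds.
\]
We consider the relations
\begin{align*}
M\prec_{SV}N\ &:\Longleftrightarrow\ \exists C,s\ge1\ \forall\, 0\le i<j:\
\Big(\frac{M_j}{s^jN_i}\Big)^{\frac1{j-i}}\,\frac1j\sum_{k\ge j}\frac1{\nu_k}\le C,\\
M\prec_{L}N\ &:\Longleftrightarrow\ \exists C\ge1\ \forall t>0:\ P_N(it)\le\om_M(Ct)+C,\\
M\prec_{\ka}N\ &:\Longleftrightarrow\ \exists C\ge1\ \forall t>0:\ \ka_N(t)\le\om_M(Ct)+C.
\end{align*}
Each of them forces $N$ to be non-quasianalytic, because otherwise the left-hand side of the inequality is infinite.

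\section{Equivalence of the mixed conditions}\label{sec:equivalence}

In this section and the next, $N$ is a non-quasianalytic weight sequence. We define $K=K(N)$ by
\begin{equation}\label{eq:K}
K_j:=\sup_{t>0}t^je^{-\ka_N(t)},\qquad j\in\N.
\end{equation}
Since $\ka_N\ge\om_N$, we have $K\le N$. Since $\ka_N(t)\to0$ as $t\to0$, Remark \ref{rem:legendre} shows that $K$ is a weight sequence.
If $N_j$ is replaced by $\rho^jN_j$, then $\om_N(t)$, $\ka_N(t)$, and $P_N(it)$ are replaced by their values at $t/\rho$,
and $K_j$ is replaced by $\rho^jK_j$.

\begin{theorem}\label{thm:conditions}
For every weight sequence $M$,
\[
M\prec_{SV}N\quad\Longleftrightarrow\quad M\prec_LN\quad\Longleftrightarrow\quad M\prec_\ka N
\quad\Longleftrightarrow\quad M\preccurlyeq K(N).
\]
\end{theorem}

\subsection{Auxiliary results}

For $t\ge0$, put
\begin{equation}\label{eq:eta}
\de(t):=\sum_{k\ge1}\frac1{\max\{\nu_k,t\}},\qquad
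\eta(t):=t\,\de(t)=\sum_{k\ge1}\min\Big\{1,\frac t{\nu_k}\Big\}.
\end{equation}
The function $\de$ is positive, continuous, nonincreasing, and tends to $0$ at infinity.
The function $\eta$ is a strictly increasing bijection of $[0,\infty)$. We set $r_j:=\eta^{-1}(j)$.
Integrating the series \eqref{eq:omega} term by term, we find
\begin{equation}\label{eq:kappa}
\ka_N(t)=\sum_{k\ge1}\psi\Big(\frac t{\nu_k}\Big)=\om_N(t)+\eta(t),\qquad\text{where }\psi(u):=\log^+u+\min\{1,u\}.
\end{equation}

\begin{lemma}\label{lem:K}
For $j\ge1$, the supremum in \eqref{eq:K} is attained at $r_j$, so that
\begin{equation}\label{eq:Kformula}
K_j=e^{-j}r_j^je^{-\om_N(r_j)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Kupper}
K_j\le e^{-j}t^je^{-\om_N(t)}\qquad\text{whenever $t>0$ and }j=\lfloor\eta(t)\rfloor.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\ka_N$ and \eqref{eq:kappa} give $t\ka_N'(t)=\ka_N(t)-\om_N(t)=\eta(t)$.
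Hence $j\log t-\ka_N(t)$ is maximal at $r_j$, and \eqref{eq:Kformula} follows from \eqref{eq:kappa}.

Let $j=\lfloor\eta(t)\rfloor$. Then $t<\nu_{j+1}$, since otherwise $\eta(t)\ge j+1$.
So only the first $j$ terms of the series for $\om_N(t)$ can be nonzero. If $j=0$, then $\om_N(t)=0$ and both sides of \eqref{eq:Kupper} equal $1$.
If $j\ge1$, then $r_j\le t$, and thus $\om_N(t)\le\om_N(r_j)+j\log(t/r_j)$. Now \eqref{eq:Kupper} follows from \eqref{eq:Kformula}.
\end{proof}

The optimal sequence for $\prec_{SV}$ was identified by Schindl \cite{Schindl}. It is given by $L_0:=1$ and
\[
L_j:=\min_{0\le i<j}\tau_j^{\,j-i}N_i,\qquad\text{where }\tau_j:=j\Big(\sum_{k\ge j}\frac1{\nu_k}\Big)^{-1},\quad j\ge1.
\]

\begin{proposition}\label{prop:compare}
For all $t>0$ and $j\in\N$,
\begin{gather}
P_N(it)\le\ka_N(t)\le P_N(iet),\label{eq:Pkappa}\\
\om_K(t)\le\ka_N(t)\le\om_K(t)+1,\label{eq:omegaK}\\
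e^jK_j\le L_j\le e^{2j}K_j.\label{eq:KL}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, we have $P_N(it)=\sum_{k\ge1}\phi(t/\nu_k)$, where
\[
\phi(u):=\frac2\pi\int_0^\infty\frac{\log^+(uv)}{1+v^2}\,dv,\qquad\phi'(u)=\frac2\pi\,\frac{\arctan u}{u}.
\]
So \eqref{eq:Pkappa} will follow from $\phi(u)\le\psi(u)\le\phi(eu)$. The first inequality holds because $\phi(0)=\psi(0)=0$
and $u\phi'(u)\le\min\{1,u\}=u\psi'(u)$. Since $\int_0^\infty\frac{\log v}{1+v^2}\,dv=0$, we have $\phi(u)\ge\log u$.
For $u\ge1$, this gives $\phi(eu)\ge1+\log u=\psi(u)$. For $u\le1$, the concavity of $\phi$ gives $\phi(eu)\ge u\phi(e)\ge u=\psi(u)$.

The first inequality in \eqref{eq:omegaK} is contained in Remark \ref{rem:legendre}. With $j=\lfloor\eta(t)\rfloor$,
\eqref{eq:Kupper} yields $\om_K(t)\ge\log(t^j/K_j)\ge\om_N(t)+j\ge\ka_N(t)-1$, which is the second.

For \eqref{eq:KL}, let $j\ge1$. We use the identity $\sum_{1\le k<j}\log^+(t/\nu_k)=\max_{0\le i<j}\log(t^i/N_i)$.
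From $\eta(\nu_j)>j$ we get $r_j<\nu_j$. Therefore $j=\eta(r_j)\ge r_j\sum_{k\ge j}1/\nu_k$, that is, $r_j\le\tau_j$, and
\eqref{eq:Kformula} gives
\[
e^jK_j=\min_{0\le i<j}r_j^{\,j-i}N_i\le L_j.
\]
Next we estimate the series in \eqref{eq:kappa} at $t=\tau_j$, using $\psi(u)\le\log^+u+1$ for $k<j$ and $\psi(u)\le u$ for $k\ge j$. We obtain
\[
\ka_N(\tau_j)\le\max_{0\le i<j}\log\frac{\tau_j^i}{N_i}+2j,
\]
whence $K_j\ge\tau_j^je^{-\ka_N(\tau_j)}\ge e^{-2j}L_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conditions}}

The inequality defining $M\prec_{SV}N$ can be written as $M_j\le s^j(C\tau_j)^{j-i}N_i$ for $0\le i<j$.
It implies $M_j\le(sC)^jL_j$, and it holds with $C=1$ if $M_j\le s^jL_j$.
So $M\prec_{SV}N$ means $M\preccurlyeq L$, which by \eqref{eq:KL} means $M\preccurlyeq K$.
By \eqref{eq:order} and \eqref{eq:omegaK}, this is equivalent to $M\prec_\ka N$, and hence, by \eqref{eq:Pkappa}, to $M\prec_LN$. \qed

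\section{Extension from closed sets}\label{sec:extension}

This section is devoted to the following quantitative extension theorem.

\begin{theorem}\label{thm:extension}
Let $N$ be a non-quasianalytic weight sequence and $K=K(N)$. Let $E\subseteq\R^n$ be closed and nonempty, and let $\rho>0$.
There is a linear map $\cE^K_\rho(E)\to C^\infty(\R^n)$, $F\mapsto f$, such that $j^\infty_Ef=F$ and
\[
\|f\|^N_{\R^n,\,513n\rho}\le23\,|F|^K_{E,\rho}.
\]
\end{theorem}

The numerical constants have not been optimized. What matters is that they depend on neither $N$ nor $E$.

\subsection{Auxiliary results}

For $t\ge0$, consider the weight sequence
\[
N^{[t]}_l:=\prod_{k=1}^l\max\{\nu_k,t\},\qquad l\in\N.
\]
It increases with $t$ and equals $N$ if $t\le\nu_1$. By the definition and \eqref{eq:omega},
\begin{equation}\label{eq:Nt}
t^iN^{[t]}_l\le N^{[t]}_iN^{[t]}_l\le N^{[t]}_{i+l}\le e^{\om_N(t)}N_{i+l},\qquad i,l\in\N.
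\end{equation}
The next lemma is the classical construction of mollifiers; cf.\ \cite[Theorem 1.3.5]{Hormander}.

\begin{lemma}\label{lem:mollifier}
Let $t\ge0$ and $\la>0$. There is a nonnegative $\vh\in C^\infty(\R^n)$ with integral $1$ and support in $\{|x|\le n\de(t)/\la\}$ such that
$\|\p^\al\vh\|_{L^1}\le\la^{|\al|}N^{[t]}_{|\al|}$ for all $\al$.
\end{lemma}

\begin{proof}
Let $a_k:=1/\max\{\nu_k,t\}$, and let $u$ be the infinite convolution of the uniform probability measures on the intervals $[-a_k,a_k]$.
It is a probability measure supported in $[-\de(t),\de(t)]$. The derivative of the $k$-th factor is a measure of total variation $1/a_k$.
Differentiating each of the first $j$ factors once, we see that $u^{(j)}$ is a measure of total variation at most $N^{[t]}_j$.
As this holds for all $j$, $u$ is a smooth function. By \eqref{eq:Nt}, $\vh(x):=\prod_{i=1}^n\la u(\la x_i)$ is as required.
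\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $0\le t\le t'$ and $h>0$ satisfy $2ht'\le\eta(t')$. Let $j$ be an integer with $\lfloor\eta(t)\rfloor\le j\le\eta(t')$. Then
\[
K_j\,\frac{h^{j-i}}{(j-i)!}\,N^{[t]}_l\le e^{(1-j)/2}N_{i+l},\qquad 0\le i\le j,\ l\in\N.
\]
\end{lemma}

\begin{proof}
If $j=0$, then $\eta(t)<1$. Hence $t<\nu_1$ and $N^{[t]}=N$, and the claim is trivial.

Let $j\ge1$ and $r:=\max\{t,r_j\}$. Then $0<r\le t'$ and $\lfloor\eta(r)\rfloor=j$.
Moreover, $2h\le\de(t')\le\de(r)$, so that $rh\le\eta(r)/2\le(j+1)/2$. Thus
\[
\frac{h^{j-i}}{(j-i)!}\le r^{i-j}e^{rh}\le r^{i-j}e^{(j+1)/2}.
\]
We combine this with $N^{[t]}\le N^{[r]}$ and with \eqref{eq:Kupper} and \eqref{eq:Nt}, both applied at $r$:
\[
K_j\,\frac{h^{j-i}}{(j-i)!}\,N^{[t]}_l\le e^{(1-j)/2}e^{-\om_N(r)}\,r^iN^{[r]}_l\le e^{(1-j)/2}N_{i+l}.\qedhere
\]
\end{proof}

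\subsection{Scheme of proof}

At a distance from $E$ comparable to $\de(t)$, we average Taylor polynomials of $F$ by means of the mollifiers of Lemma \ref{lem:mollifier}.
The degrees are chosen so that neighboring polynomials differ by terms of order $j\ge\lfloor\eta(t)\rfloor$.
Since $N^{[t]}$ is log-convex, a product of derivatives of cutoff functions is again controlled by $N^{[t]}$.
We pass from $N^{[t]}$ to $N$ only after all products have been formed. The factor $e^{\om_N(r)}$ in the proof of Lemma \ref{lem:key} therefore occurs once,
and it is cancelled by $K_j$.

\subsection{Proof of Theorem \ref{thm:extension}}

Replacing $N_j$ by $\rho^jN_j$, we may assume $\rho=1$. The construction will be linear in $F$, and for the estimates we assume
$[F]_p\le K_p$ for all $p$. Let $d(x):=\operatorname{dist}(x,E)$ and $\la:=256n$. For $m\in\Z$, set
\[
t_m:=\min\{t\ge0:\de(t)\le4^{-m}\},\qquad p_m:=\lfloor\eta(t_m)\rfloor,\qquad s_m:=4^{-m-4}.
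\]
The sequences $(t_m)$ and $(p_m)$ are nondecreasing and tend to $\infty$ as $m\to\infty$. If $t_m>0$, then $\de(t_m)=4^{-m}$. So in all cases
\begin{equation}\label{eq:tm}
\eta(t_m)=4^{-m}t_m.
\end{equation}

Let $\vh_m$ be the function provided by Lemma \ref{lem:mollifier} for $t_m$ and $\la$. Its support lies in $\{|x|\le s_m\}$.
Let $\chi_m$ be the convolution of $\vh_m$ with the indicator function of $\{d\le2s_m\}$. Then $0\le\chi_m\le1$,
\begin{equation}\label{eq:chi}
\chi_m=1\text{ on }\{d\le s_m\},\qquad\chi_m=0\text{ on }\{d>3s_m\},\qquad|\p^\al\chi_m|\le\la^{|\al|}N^{[t_m]}_{|\al|}.
\end{equation}
Fix a sequence that is dense in $E$. For $y\in\R^n$, let $\pi_m(y)$ be its first member with
\[
|y-\pi_m(y)|<d(y)+s_{m+1}.
\]
The map $\pi_m$ is Borel measurable, countably valued, and locally bounded, and each $F^\al$ is bounded. Hence
\[
u_m(x):=\int_{\R^n}\vh_m(x-y)\,T_{\pi_m(y),\,p_{m+1}}F(x)\,dy
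\]
is a smooth function on $\R^n$, and we may differentiate under the integral sign.

\begin{step*}[I]
Let $U_m:=\{\frac34s_m<d<4s_m\}$. The formulas
\[
f:=\chi_mu_m+(1-\chi_m)u_{m-1}\quad\text{on }U_m,\qquad m\in\Z,
\]
define a smooth function on $\R^n\setminus E$.
\end{step*}

\begin{proof}
The open sets $U_m$ cover $\R^n\setminus E$, and only consecutive ones can meet. On $U_m\cap U_{m+1}=\{3s_{m+1}<d<s_m\}$,
we have $\chi_m=1$ and $\chi_{m+1}=0$. So both formulas give $u_m$ there.
\end{proof}

In the next two steps we fix $m\in\Z$, $x\in U_m$, and $a\in E$ with $|x-a|=d(x)$. We write
\[
p:=p_m,\qquad q:=p_{m+1},\qquad h:=32s_m=\tfrac12\,4^{-m-1}.
\]
By \eqref{eq:tm}, $2ht_{m+1}=\eta(t_{m+1})$. Thus Lemma \ref{lem:key} is available with $t'=t_{m+1}$.

\begin{step*}[II]
Let $k\in\{m-1,m\}$, $|x-y|\le s_k$, and $Q_{k,y}:=T_{\pi_k(y),\,p_{k+1}}F-T_{a,p}F$. Then
\begin{equation}\label{eq:Q}
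|\p^\ga Q_{k,y}(x)|\,N^{[t_m]}_l\le9e^{-p/2}N_{|\ga|+l},\qquad\ga\in\N^n,\ l\in\N.
\end{equation}
\end{step*}

\begin{proof}
Put $b:=\pi_k(y)$. We have $|x-a|<4s_m$ and $|x-y|\le4s_m$. It follows successively that $d(y)<8s_m$, $|y-b|<9s_m$, $|x-b|<13s_m$,
and $|b-a|<17s_m$. In particular, $|x-b|+|b-a|\le h$. We split
\[
Q_{k,y}=(T_{b,p}F-T_{a,p}F)+(T_{b,p_{k+1}}F-T_{b,p}F).
\]

The first summand is annihilated by $\p^\ga$ if $|\ga|\ge p$. If $|\ga|<p$, its Taylor expansion at $b$ gives
\[
\p^\ga(T_{b,p}F-T_{a,p}F)(x)=\sum_{|\be|<p-|\ga|}\big(F^{\be+\ga}(b)-\p^{\be+\ga}T_{a,p}F(b)\big)\frac{(x-b)^\be}{\be!}.
\]
By \eqref{eq:jet}, \eqref{eq:multinomial}, and the binomial theorem, the modulus of this sum is at most $K_ph^{p-|\ga|}/(p-|\ga|)!$.

Since $p_{k+1}\in\{p,q\}$, the second summand is either zero or the sum over $p\le j<q$ of the polynomials
$\sum_{|\al|=j}F^\al(b)(\,\cdot-b)^\al/\al!$. The derivative $\p^\ga$ of the $j$-th polynomial vanishes if $j<|\ga|$.
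Otherwise it is bounded at $x$ by $K_jh^{j-|\ga|}/(j-|\ga|)!$, again by \eqref{eq:multinomial}. Altogether,
\[
|\p^\ga Q_{k,y}(x)|\le2\sum_{\max\{p,|\ga|\}\le j\le q}K_j\frac{h^{j-|\ga|}}{(j-|\ga|)!}.
\]
Lemma \ref{lem:key} with $t=t_m$ applies to every term. Since
\begin{equation}\label{eq:geometric}
\sum_{j\ge p}e^{(1-j)/2}=\frac{e^{1/2}}{1-e^{-1/2}}\,e^{-p/2}\le\frac92\,e^{-p/2},
\end{equation}
we obtain \eqref{eq:Q}.
\end{proof}

\begin{step*}[III]
For all $\al\in\N^n$,
\begin{align}
|\p^\al(f-T_{a,p}F)(x)|&\le18e^{-p/2}(513n)^{|\al|}N_{|\al|},\label{eq:difference}\\
|\p^\al T_{a,p}F(z)|&\le5N_{|\al|}\qquad\text{if }|z-a|\le h.\label{eq:polynomial}
\end{align}
\end{step*}

\begin{proof}
Put $\theta_m:=\chi_m$ and $\theta_{m-1}:=1-\chi_m$. Since $\int\vh_k=1$, we have for $z\in U_m$
\[
f(z)-T_{a,p}F(z)=\sum_{k=m-1}^m\theta_k(z)\int_{\R^n}\vh_k(z-y)\,Q_{k,y}(z)\,dy.
\]
We differentiate at $z=x$, keeping $a$ fixed. By \eqref{eq:chi}, Lemma \ref{lem:mollifier}, $t_{m-1}\le t_m$, and \eqref{eq:Nt},
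\[
|\p^\be\theta_k(x)|\,\|\p^{\be'}\vh_k\|_{L^1}\le\la^{|\be|+|\be'|}N^{[t_m]}_{|\be|+|\be'|}.
\]
So the Leibniz rule and \eqref{eq:Q}, with $l=|\be|+|\be'|$, bound the left-hand side of \eqref{eq:difference} by
\[
2\sum_{\be+\be'+\ga=\al}\frac{\al!}{\be!\,\be'!\,\ga!}\,\la^{|\be|+|\be'|}\cdot9e^{-p/2}N_{|\al|}
=18e^{-p/2}(2\la+1)^{|\al|}N_{|\al|}.
\]
As $2\la+1\le513n$, this proves \eqref{eq:difference}. If $|z-a|\le h$, then Lemma \ref{lem:key} with $t=0$ and $l=0$ yields
\[
|\p^\al T_{a,p}F(z)|\le\sum_{|\al|\le j<p}K_j\frac{h^{j-|\al|}}{(j-|\al|)!}\le\sum_{j\ge0}e^{(1-j)/2}N_{|\al|}\le5N_{|\al|}.\qedhere
\]
\end{proof}

\begin{step*}[IV]
Set $f:=F^0$ on $E$. Then $f\in C^\infty(\R^n)$ and $j^\infty_Ef=F$.
\end{step*}

\begin{proof}
Let $f^\al$ be equal to $\p^\al f$ on $\R^n\setminus E$ and to $F^\al$ on $E$. We first show that $f^\al$ is continuous.
By \eqref{eq:jet} with $p=|\al|+1$, $F^\al$ is Lipschitz on $E$. Let $x\in U_m$, and let $a\in E$ be a nearest point.
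If $p_m>|\al|$, then $\p^\al T_{a,p_m}F(a)=F^\al(a)$, and Step (III) gives
\[
|f^\al(x)-F^\al(a)|\le18e^{-p_m/2}(513n)^{|\al|}N_{|\al|}+5N_{|\al|+1}\,d(x).
\]
If $x$ tends to a point $c\in E$, then $a\to c$, $m\to\infty$, and $p_m\to\infty$. Hence $f^\al(x)\to F^\al(c)$.

It remains to see that $f^\al$ is differentiable at each $c\in E$, with gradient $v:=(F^{\al+e_i}(c))_{i=1}^n$.
Given $x\in\R^n$, let $b$ be the point of $E\cap[c,x]$ closest to $x$. Then $(b,x]$ does not meet $E$.
The continuity of $f^\al$ and of the functions $f^{\al+e_i}$ therefore implies
\[
f^\al(x)-f^\al(b)=v\cdot(x-b)+o(|x-c|)\quad\text{as }x\to c.
\]
By \eqref{eq:jet} with $p=|\al|+2$, we also have $f^\al(b)-f^\al(c)=v\cdot(b-c)+O(|x-c|^2)$. Adding the two relations proves the claim.
\end{proof}

By Step (III), $|\p^\al f|\le23(513n)^{|\al|}N_{|\al|}$ off $E$. On $E$, we have $|\p^\al f|\le K_{|\al|}\le N_{|\al|}$.
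The proof of Theorem \ref{thm:extension} is complete. \qed

\section{Solution of the mixed problem}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let $\fM,\fN$ be weight matrices, let $n\ge1$, and let $E\subseteq\R^n$ be a nonempty compact set.
Let $\prec$ denote any one of the relations $\prec_{SV}$, $\prec_L$, $\prec_\ka$. Then
\begin{align}
\cE^{(\fM)}(E)\subseteq j^\infty_E\cE^{(\fN)}(\R^n)\quad&\Longleftrightarrow\quad\forall y>0\ \exists x>0:\ M^{(x)}\prec N^{(y)},\label{eq:Beurling}\\
\cE^{\{\fM\}}(E)\subseteq j^\infty_E\cE^{\{\fN\}}(\R^n)\quad&\Longleftrightarrow\quad\forall x>0\ \exists y>0:\ M^{(x)}\prec N^{(y)}.\label{eq:Roumieu}
\end{align}
In particular, the validity of either inclusion depends on neither $E$ nor $n$.
\end{theorem}

By Theorem \ref{thm:conditions}, the choice of $\prec$ is immaterial: $M\prec N$ holds if and only if $N$ is non-quasianalytic and $M\preccurlyeq K(N)$.

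\subsection{Auxiliary results}

The first lemma reduces the Beurling case to Theorem \ref{thm:extension}.

\begin{lemma}\label{lem:reduction}
Let $N^1\ge N^2\ge\cdots$ be non-quasianalytic weight sequences. Let $(A_p)$ be a sequence in $[0,\infty)$ such that, for each $k$,
$A_p\le K(N^k)_p$ for all sufficiently large $p$. Then there is a non-quasianalytic weight sequence $S$ with
\[
\sup_{p\in\N}\frac{A_p}{K(S)_p}<\infty\qquad\text{and}\qquad\sup_{j\in\N}\frac{S_j}{N^k_j}<\infty\quad\text{for all }k.
\]
\end{lemma}

\begin{proof}
Write $\om_k:=\om_{N^k}$ and $\ka_k:=\ka_{N^k}$, so that $\om_1\le\om_2\le\cdots$.
Choose integers $1\le q_1<q_2<\cdots$ with $A_p\le K(N^k)_p$ for $p\ge q_k$.
By Lemma \ref{lem:K}, there are numbers $1\le R_1\le R_2\le\cdots$ such that
\begin{equation}\label{eq:Rk}
K(N^k)_p=\sup_{0<t\le R_k}t^pe^{-\ka_k(t)},\qquad q_k\le p<q_{k+1}.
\end{equation}
Since $\om_k(s)s^{-2}$ is integrable on $(0,\infty)$, dominated convergence provides $c_k\ge0$ with
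\[
R_k\int_0^\infty\frac{(\om_k(s)-c_k)^+}{s^2}\,ds\le2^{-k}.
\]
The function $w:=\sup_k(\om_k-c_k)^+$ is nondecreasing and satisfies $\int_0^\infty w(s)s^{-2}\,ds\le1$.
So it is finite everywhere and has infimum $0$. Put $S_j:=\sup_{t>0}t^je^{-w(t)}$. By \eqref{eq:recover}, $S_j\le e^{c_k}N^k_j$ for all $j$ and $k$.
By Remark \ref{rem:legendre}, $S$ is a weight sequence with $\om_S\le w$. In particular, it is non-quasianalytic.

For each $k$, we have $w\le\om_k+\sum_{l>k}(\om_l-c_l)^+$. Consequently, for $0<t\le R_k$,
\[
\ka_S(t)\le\ka_k(t)+\sum_{l>k}R_l\int_0^\infty\frac{(\om_l(s)-c_l)^+}{s^2}\,ds\le\ka_k(t)+1.
\]
With \eqref{eq:Rk}, this gives $A_p\le K(N^k)_p\le eK(S)_p$ for $q_k\le p<q_{k+1}$. So $A_p\le eK(S)_p$ for all $p\ge q_1$.
\end{proof}

The other two lemmas serve to prove necessity. The role of $P_N$ in the Borel problem goes back to Carleson \cite{Carleson}, and in
\cite{BMT,Langenbruch,NRS} it enters through a description of the dual spaces. We use instead the Laplace transform,
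as in the classical complex-analytic proof of the Denjoy--Carleman theorem. This requires no derivation closedness.

\begin{lemma}\label{lem:laplace}
Let $N$ be a weight sequence and $A,t>0$. Suppose that $g\in C^\infty([0,\infty))$ satisfies $g^{(j)}(0)=t^j$ and $|g^{(j)}|\le AN_j$ for all $j\in\N$.
Then $P_N(it/2)\le\log(4A)$.
\end{lemma}

\begin{proof}
For $\Re z>0$, define the holomorphic functions
\[
G(z):=\int_0^\infty g(s)e^{-zs}\,ds,\qquad\Phi(z):=\frac tz\big(1-(z-t)G(z)\big).
\]
Then $\Phi(t)=1$. For $p\in\N$, repeated integration by parts gives
\[
G(z)=\sum_{j<p}\frac{t^j}{z^{j+1}}+\frac1{z^p}\int_0^\infty g^{(p)}(s)e^{-zs}\,ds.
\]
Since $(z-t)\sum_{j<p}t^jz^{-j-1}=1-(t/z)^p$, we find
\[
\Phi(z)=\frac t{z^{p+1}}\Big(t^p-(z-t)\int_0^\infty g^{(p)}(s)e^{-zs}\,ds\Big).
\]
Let $\Re z\ge t/2$. Then $t\le2|z|$ and $|z-t|\le|z|$, and the integral has modulus at most $2AN_p/t$. Also, $t^p=g^{(p)}(0)\le AN_p$.
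Hence $|\Phi(z)|\le4AN_p|z|^{-p}$ for all $p$, that is,
\[
|\Phi(z)|\le4Ae^{-\om_N(|z|)},\qquad\Re z\ge t/2.
\]
In particular, $\Phi$ is bounded in this half plane. So $\log|\Phi|$ is majorized there by the Poisson integral of its boundary values, and
\[
0=\log|\Phi(t)|\le\frac t{2\pi}\int_{-\infty}^\infty\frac{\log|\Phi(\frac t2+is)|}{s^2+t^2/4}\,ds\le\log(4A)-P_N(it/2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Let $M,N$ be weight sequences with $\om_M(t)=o(t)$ as $t\to\infty$, and let $C\ge1$. Suppose that for each $t>0$ there is $g_t\in C^\infty([0,1])$ with
\[
g_t^{(j)}(0)=t^j\quad\text{for all }j\in\N\qquad\text{and}\qquad\|g_t\|^N_{[0,1],C}\le Ce^{\om_M(Ct)}.
\]
Then $M\prec_LN$.
\end{lemma}

\begin{proof}
The function $s\mapsto g_t(s)-e^{ts}$ is flat at $0$ and has finite norm $\|\cdot\|^N_{[0,1],C}$.
If $N$ were quasianalytic, it would vanish identically, by the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}.
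Then $e^t=g_t(1)\le Ce^{\om_M(Ct)}$ for all $t$, contrary to $\om_M(t)=o(t)$. So $N$ is non-quasianalytic.

Apply Lemma \ref{lem:mollifier} in dimension one with the parameters $0$ and $\la:=4\de(0)$, and convolve the result with the indicator function of $[-\frac12,\frac12]$.
We get a function $\chi$ that equals $1$ near $0$, vanishes outside $[-\frac34,\frac34]$, and satisfies $|\chi^{(j)}|\le\la^jN_j$.
Extend $\chi g_t$ by zero to $[0,\infty)$ and put $B:=C+\la$. The Leibniz rule gives $|(\chi g_t)^{(j)}|\le Ce^{\om_M(Ct)}B^jN_j$.
By Lemma \ref{lem:laplace} for the sequence $(B^jN_j)$,
\[
P_N\Big(\frac{it}{2B}\Big)\le\om_M(Ct)+\log(4C),\qquad t>0.
\]
Thus $M\prec_LN$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\texorpdfstring{ ($\Leftarrow$)}{, sufficiency}}

In the Roumieu case, a jet $F\in\cE^{\{\fM\}}(E)$ lies in some $\cE^{M^{(x)}}_\rho(E)$.
Choose $y$ such that $N^{(y)}$ is non-quasianalytic and $M^{(x)}\preccurlyeq K(N^{(y)})$.
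Then $F\in\cE^{K(N^{(y)})}_{\rho'}(E)$ for some $\rho'>0$, and Theorem \ref{thm:extension} provides the extension.

In the Beurling case, the hypothesis implies that every $N^{(y)}$ is non-quasianalytic. Let $F\in\cE^{(\fM)}(E)$ and
\begin{equation}\label{eq:Nk}
N^k_j:=k^{-j}N^{(1/k)}_j,\qquad k\ge1.
\end{equation}
Then $N^1\ge N^2\ge\cdots$ and $K(N^k)_p=k^{-p}K(N^{(1/k)})_p$. So, given $k$, there are $x,C>0$ with $M^{(x)}_p\le C^pK(N^k)_p$ for all $p$. It follows that
\[
[F]_p\le|F|^{M^{(x)}}_{E,1/(2C)}\,2^{-p}K(N^k)_p,\qquad p\in\N.
\]
Hence Lemma \ref{lem:reduction} applies to $A_p:=[F]_p$. It yields $S$ with $F\in\cE^{K(S)}_1(E)$.
By Theorem \ref{thm:extension}, $F$ has an extension $f$ which satisfies, with constants $D$ and $D_k$,
\[
\sup_{\R^n}|\p^\al f|\le D(513n)^{|\al|}S_{|\al|}\le D_k\Big(\frac{513n}k\Big)^{|\al|}N^{(1/k)}_{|\al|},\qquad\al\in\N^n,\ k\ge1.
\]
Therefore $f\in\cE^{(\fN)}(\R^n)$.

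\subsection{Proof of Theorem \ref{thm:main}\texorpdfstring{ ($\Rightarrow$)}{, necessity}}

We move a point of $E$ with maximal first coordinate to the origin. Then $0\in E\subseteq\{\xi_1\le0\}$.
For $t>0$, let $F_t$ be the jet on $E$ of $\xi\mapsto e^{t\xi_1}$. In the half space $\{\xi_1\le0\}$, the derivatives of order $p$
of this function are bounded by $t^p$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:Ft}
|F_t|^{M^{(x)}}_{E,\rho}\le e^{\om_{M^{(x)}}(t/\rho)},\qquad x,\rho>0.
\end{equation}
Note also that $F_t^{je_1}(0)=t^j$ for all $j$.

Assume the inclusion in \eqref{eq:Beurling}. The pairs $(F,f)$ with $j^\infty_Ef=F$ form a closed subspace of the Fr\'echet space
$\cE^{(\fM)}(E)\times\cE^{(\fN)}(\R^n)$. The projection of this subspace to $\cE^{(\fM)}(E)$ is surjective, and hence open.
Fix $y>0$ and let $I$ be the segment $[0,e_1]$. By openness, there are $x,\rho,C>0$ such that each $F\in\cE^{(\fM)}(E)$ has an extension $f$ with
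\[
\|f\|^{N^{(y)}}_{I,1}\le C\,|F|^{M^{(x)}}_{E,\rho}.
\]
Let $f_t$ be such an extension of $F_t$, and put $g_t(s):=f_t(se_1)$. By \eqref{eq:Ft} and \eqref{eq:small},
Lemma \ref{lem:local} applies and yields $M^{(x)}\prec_LN^{(y)}$.

Now assume the inclusion in \eqref{eq:Roumieu}, and fix $x>0$. For $k\in\N_{\ge1}$, let $Z_k$ be the Banach space of all pairs
$(F,g)\in\cE^{M^{(x)}}_1(E)\times C^\infty([0,1])$ with
\[
\|g\|^{N^{(k)}}_{[0,1],k}<\infty\qquad\text{and}\qquad g^{(j)}(0)=F^{je_1}(0)\quad\text{for all }j,
\]
normed by the sum of the two norms. By assumption, the ranges of the projections $Z_k\to\cE^{M^{(x)}}_1(E)$ cover the Banach space $\cE^{M^{(x)}}_1(E)$.
By Baire's theorem, one of them is nonmeager. The corresponding projection is then surjective and open \cite[Theorem 2.11]{Rudin}.
So there are $k$ and $C$ such that, for each $t>0$, we find $(F_t,g_t)\in Z_k$ with
$\|g_t\|^{N^{(k)}}_{[0,1],k}\le Ce^{\om_{M^{(x)}}(t)}$. Lemma \ref{lem:local} gives $M^{(x)}\prec_LN^{(k)}$.
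This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:closed}
The conditions in Theorem \ref{thm:main} remain sufficient if $E$ is only closed, where a jet is said to be of a given class
if its restrictions to all compact subsets are. To see this, take a mollifier from Lemma \ref{lem:mollifier} (with $t=0$) for a suitable sequence.
In the Roumieu case, use any non-quasianalytic $N^{(y)}$. In the Beurling case, use the sequence $S$ which Lemma \ref{lem:reduction} provides for \eqref{eq:Nk} and $A_p=0$.
Its convolutions with the indicator functions of the unit lattice cubes form a locally finite partition of unity $(\theta_i)$ in the target class.
Let $f_i$ extend the restriction of $F$ to $E\cap\supp\theta_i$, with $f_i=0$ if this set is empty.
Then $\sum_i\theta_if_i$ extends $F$, and it lies in the target class by the Leibniz rule.
\end{remark}

\section{Comparison and conclusions}\label{sec:comparison}

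\subsection{The Borel map}

For $E=\{0\}\subseteq\R$, the equivalence \eqref{eq:Beurling} is \cite[Theorem 3.1]{NRS} without the ordering of the quotients,
and also \cite[Theorem 5.1]{NRS} without derivation closedness.
The equivalence of $\prec_{SV}$ and $\prec_L$ was deduced in \cite[Theorem 6.2]{NRS} from those two theorems, for derivation closed $N$.
Theorem \ref{thm:conditions} proves it directly and in general.
It also shows that $P_N$ may be replaced by $\ka_N$ in the definition of $\prec_L$, notwithstanding \cite[Remark 5.2]{NRS}.
The reason is that the constant in \eqref{eq:Pkappa} sits in the argument.

If all $N^{(y)}$ are non-quasianalytic, then $\fK:=(K(N^{(y)}))_{y>0}$ is a weight matrix, because $K(N)$ increases with $N$ and $\ka_N(t)=o(t)$.
By Theorem \ref{thm:main}, it defines the largest weight matrix class of jets, of either type, that is contained in the image of the class defined by $\fN$.
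For Roumieu classes and matrices of moderate growth, it was shown in \cite{NRSRoumieu} that the sequence space of the variant of $\fK$ used there is contained
in the one defined by the sequences $L$. By \eqref{eq:KL}, $K(N)$ and $L$ are in fact equivalent for every non-quasianalytic $N$.
In particular, $L$ is always equivalent to its log-convex minorant.

\subsection{Denjoy--Carleman classes}

These classes correspond to constant matrices. For them, both inclusions in Theorem \ref{thm:main} are equivalent to $M\prec_{SV}N$.
So the theorem of Schmets and Valdivia \cite{SV} holds on every compact set, and the regularity assumptions of Chaumat and Chollet \cite{CC} are not needed.
For $M=N$ we obtain the following.

\begin{theorem}\label{thm:DC}
Let $N$ be a weight sequence with $(N_k/k!)^{1/k}\to\infty$, and let $E\subseteq\R^n$ be a nonempty compact set. The following are equivalent:
\begin{enumerate}
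\item $j^\infty_E:\cE^{(N)}(\R^n)\to\cE^{(N)}(E)$ is surjective.
\item $j^\infty_E:\cE^{\{N\}}(\R^n)\to\cE^{\{N\}}(E)$ is surjective.
\item $\sup_{j\ge1}\frac{\nu_j}j\sum_{k\ge j}\frac1{\nu_k}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we have to show that (3) is equivalent to $N\prec N$.
Since $(N_j/N_i)^{1/(j-i)}\le\nu_j$ for $i<j$, condition (3) implies $N\prec_{SV}N$.
Conversely, $N\prec_\ka N$ means $\eta(t)\le\om_N(Ct)-\om_N(t)+C$ for some $C\ge1$ and all $t$, by \eqref{eq:kappa}.
For $t=\nu_j/C$, \eqref{eq:eta} and \eqref{eq:omega} give
\[
\frac{\nu_j}C\sum_{k\ge j}\frac1{\nu_k}\le\eta(t)\le j\log C+C,
\]
which implies (3).
\end{proof}

For a point, this is Petzsche's theorem \cite{Petzsche}. For general $E$, the sufficiency of (3) was proved in \cite{Bruna,CC} under moderate growth.
Theorem \ref{thm:DC} also covers $N_k=q^{k^2}$ with $q>1$, which does not have moderate growth, and $N_k=e^{k^3}$, which is not even derivation closed.

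\subsection{Braun--Meise--Taylor classes}

A \emph{weight function} is a continuous nondecreasing function $\om:[0,\infty)\to[0,\infty)$ such that $\vh_\om:=\om\circ\exp$ is convex,
$\om(2t)=O(\om(t))$, and $\log t=o(\om(t))$ as $t\to\infty$. Without changing the classes, we may assume $\om=0$ on $[0,1]$.
Let $\vh_\om^*(s):=\sup_{u\ge0}(su-\vh_\om(u))$ and $W^{(x)}_k:=\exp(\frac1x\vh_\om^*(xk))$.
We need the following known facts; see \cite[Lemma 2.2]{NRS}. If $\om(t)=o(t)$, then $(W^{(x)})_{x>0}$ is a weight matrix, and
\begin{gather}
\forall x>0\ \exists D_x>0:\quad x\,\om_{W^{(x)}}\le\om\le2x\,\om_{W^{(x)}}+D_x,\label{eq:W1}\\
\forall h\ge1\ \exists A\ge1\ \forall x>0\ \exists D\ge1\ \forall k\in\N:\quad h^kW^{(x)}_k\le DW^{(Ax)}_k.\label{eq:W2}
\end{gather}
The classes $\cE^{(\om)}$ and $\cE^{\{\om\}}$ of functions and of jets are defined like those of this matrix, but with $\rho=1$ fixed.
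By \eqref{eq:W2}, they coincide with the classes of the matrix.

\begin{theorem}\label{thm:BMT}
Let $\om,\si$ be weight functions with $\om(t)=o(t)$ and $\si(t)=o(t)$ as $t\to\infty$, and let $E\subseteq\R^n$ be a nonempty compact set.
The following are equivalent:
\begin{enumerate}
\item $\cE^{(\si)}(E)\subseteq j^\infty_E\cE^{(\om)}(\R^n)$.
\item $\cE^{\{\si\}}(E)\subseteq j^\infty_E\cE^{\{\om\}}(\R^n)$.
\item $\ka_\om(t):=\int_1^\infty\om(tu)u^{-2}\,du=O(\si(t))$ as $t\to\infty$.
\end{enumerate}
If \textup{(3)} holds, then \textup{(1)} and \textup{(2)} hold for all closed sets $E$.
\end{theorem}

\begin{proof}
Let $(W^{(y)})$ and $(V^{(x)})$ be the matrices of $\om$ and $\si$. We compute as in \cite[Section 6.2]{NRS}.
If (3) holds, then $\ka_\om\le C\si+C$ for some $C$, and \eqref{eq:W1} gives
\[
\ka_{W^{(y)}}\le\frac{\ka_\om}y\le\frac{2Cx}y\,\om_{V^{(x)}}+C_{x,y}
\]
with a constant $C_{x,y}$. So $V^{(x)}\prec_\ka W^{(y)}$ whenever $2Cx\le y$. Now Theorem \ref{thm:main} and Remark \ref{rem:closed} yield (1) and (2), also for closed sets.

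Conversely, by Theorem \ref{thm:main}, each of (1) and (2) implies $V^{(x)}\prec_\ka W^{(y)}$ for some $x$ and $y$.
By \eqref{eq:W1}, there are then constants $C,C'$ with $\ka_\om(t)\le\frac{2y}x\si(Ct)+C'$. Since $\si(Ct)=O(\si(t))$, this gives (3).
\end{proof}

For a point, Theorem \ref{thm:BMT} is due to Bonet, Meise, and Taylor \cite{BMT}, and for convex sets with nonempty interior to Langenbruch \cite{Langenbruch}.
For general $E$ and concave $\om$, Rainer and Schindl \cite{RS19,RS20} proved (3) $\Rightarrow$ (2).
Rainer \cite[Theorem 2]{Rainer} obtained (1) for concave $\om$ under the assumption
\[
\int_1^\infty\frac{\om(tu)}{u^{1+r}}\,du=O(\si(t))\quad\text{for some }r\in(0,1),
\]
and left open whether one may take $r=1$. The implication (3) $\Rightarrow$ (1) shows that one may, even without concavity.
For example, let $a>1$, and let $\om(t)=t(\log t)^{-a}$ and $\si(t)=t(\log t)^{1-a}$ for large $t$.
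As noted in \cite{Rainer}, this pair satisfies (3) but fails the above assumption for every $r<1$.

Finally, the extension in Theorem \ref{thm:extension} is linear on each Banach space $\cE^K_\rho(E)$, but the sequence $S$ in the Beurling case depends on the jet.
We make no claim about continuous linear extension operators on all of $\cE^{(\fM)}(E)$.
They need not exist even for a point and $\si=\om$; see the discussion in \cite[Section 1]{Rainer}.

\end{document}
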